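\documentclass[final,1p,10pt,times]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\vol}{vol}
\begin{document}
\begin{frontmatter}
\title{Packing and covering the integers by two-dimensional arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove the 2004 conjecture of Liu and Zhu on the largest density of a set of integers with no difference in $\{a,b,b-a,a+b\}$. This is the packing density of $\{0,a,b,a+b\}$, and we also find the covering density of that set. More generally, we give the packing density of every two-dimensional arithmetic progression. The progression is drawn as a rectangle on a cylinder, and the formula follows from an exact solution, in every dimension, of the packing problem for unit cubes with one prescribed period. The upper bound combines a checkerboard weighting with an inequality of LYM type. Explicit periodic arrangements attain all the formulas.
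\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $S$ be a finite nonempty set of integers. A set $A\subseteq\mathbb Z$ is an \emph{$S$-packing} if the translates $u+S$, $u\in A$, are disjoint, and an \emph{$S$-covering} if their union is $\mathbb Z$. The \emph{packing density} $\delta(S)$ is the supremum of the upper densities of $S$-packings. The \emph{covering density} $\theta(S)$ is the infimum of the lower densities of $S$-coverings. Densities are measured on $[-R,R]$ as $R\to\infty$. Both quantities equal $1/|S|$ when $S$ tiles $\mathbb Z$.

For a set $D$ of positive integers, Motzkin's problem asks for the supremum $\mu(D)$ of the upper densities of sets with no difference in $D$. Thus $\delta(S)=\mu(D)$ when $D$ consists of the positive differences of $S$. The \emph{distance graph} $G(D)$ joins two integers whose difference lies in $D$. For finite $D$, its fractional chromatic number is $1/\mu(D)$ \cite{CLZ}.

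Cantor and Gordon \cite{CG} found $\mu(D)$ for $|D|\le2$. Haralambis \cite{Haralambis} and Carraher, Galvin, Hartke, Radcliffe, and Stolee \cite{CGHRS} treated families with more differences. Newman \cite{Newman} and Bollob\'as, Janson, and Riordan \cite{BJR} studied covering densities. For $|S|=3$, Liu and Zhu \cite{LZ} proved the packing formula conjectured by Rabinowitz and Proulx \cite{RP}, and Frankl, Kupavskii, and Sagdeev \cite{FKS} proved the formulas of Schmidt and Tuller \cite{ST} for both densities.

Liu and Zhu \cite{LZ} considered all $D$ for which $G(D)$ has a clique of size $|D|$. They determined $\mu(D)$ except for $D=\{a,b,b-a,a+b\}$ with $a,b$ odd and coprime, which is the set of positive differences of $\{0,a,b,a+b\}$. There they gave a construction, proved it optimal for $a=1$, and conjectured that it is always optimal \cite[Conjecture 4.1]{LZ}. Natalchenko and Sagdeev \cite{NS} list this conjecture as open, together with a covering counterpart, and note that the constructions are not difficult in either case.

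We prove the conjecture and solve the covering problem.

\begin{theorem}\label{thm:four}
Let $a<b$ be coprime odd positive integers, and let $S=\{0,a,b,a+b\}$. Then
\begin{equation}\label{eq:four}
\delta(S)=\frac{(a+1)(b-1)}{4(ab+b-a)},\qquad
\theta(S)=\frac{(a+1)(b+1)}{4(ab+a+b)}.
\end{equation}
\end{theorem}

For $a=2k+1$ and $b=2m+1$, the first value is $(k+1)m/(4(k+1)m+1)$, as conjectured. It is a special case of a formula for all two-dimensional progressions. Let $a,b,p,q$ be positive integers. Dilating a set changes neither density, so assume $\gcd(a,b)=1$. Put
\begin{equation}\label{eq:progression}
\begin{gathered}
S=\{ia+jb:0\le i<p,\ 0\le j<q\},\\
b=mp+r,\quad 0\le r<p,\qquad a=nq+s,\quad 0\le s<q.
\end{gathered}
\end{equation}
The $pq$ sums are distinct exactly when $(m,n)\ne(0,0)$.

\begin{theorem}\label{thm:progression}
If $m=n=0$, then $S$ tiles $\mathbb Z$ and $\delta(S)=\theta(S)=1/(ap+bq-ab)$. Otherwise
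\begin{equation}\label{eq:main-packing}
\delta(S)=\max\left\{\frac{m(n+1)}{m(n+1)pq+r(q-s)},\ \frac{(m+1)n}{(m+1)npq+(p-r)s}\right\}.
\end{equation}
If $p,q\ge2$, $p\mid b+1$, and $q\mid a+1$, then
\begin{equation}\label{eq:main-covering}
\theta(S)=\frac{(a+1)(b+1)}{pq(ab+a+b)}.
\end{equation}
\end{theorem}

Both formulas come from statements about cubes. Put $C=[0,1)^d$. Call a locally finite set $T\subset\mathbb R^d$ a \emph{packing} if the cubes $t+C$, $t\in T$, are disjoint, and a \emph{covering} if their union is $\mathbb R^d$. It has \emph{period} $v$ if $T+v=T$. Let $\Delta(v)$ be the supremum of the upper densities of packings with period $v$, and let $\Theta(v)$ be the infimum of the lower densities of such coverings, both measured on $[-R,R]^d$.

We take $v\in(0,\infty)^d$ and write $m_i=\lfloor v_i\rfloor$. A \emph{rounding} of $v$ is a vector $M$ of positive integers with $M_i\in\{m_i,m_i+1\}$ for every $i$. It is \emph{odd} if $M_i=m_i$ for an odd number of indices. Nonempty packings with period $v$, and odd roundings of $v$, can exist only if $\max_iv_i\ge1$. In that case put
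\begin{equation}\label{eq:w}
w(v)=\min_{M\text{ odd}}\ \prod_{i=1}^d\frac{|M_i-v_i|}{M_i}.
\end{equation}

\begin{theorem}\label{thm:cubes}
If $v\in(0,\infty)^d$ and $\max_iv_i\ge1$, then $\Delta(v)=1/(1+w(v))$.
\end{theorem}

\begin{theorem}\label{thm:cube-cover}
Let $v_i=M_i-1/p_i$ with integers $M_i\ge1$ and $p_i\ge2$. Then
$$\Theta(v)=\left(1-\prod_{i=1}^d\frac1{p_iM_i}\right)^{-1}.$$
\end{theorem}

Keller \cite{Keller} proved that any two cubes of a tiling differ by a nonzero integer in some coordinate. A vector without integer coordinates is therefore not a period of any tiling, and Theorem \ref{thm:cubes} gives the exact amount of space that such a period wastes. Packings with $d$ periods along the axes were studied in \cite{Baumert}.

Our starting point is Aydemir's work on simultaneous core partitions. In the proof of \cite[Lemma 4]{Aydemir}, each arithmetic run of a separated set of residues is thickened and drawn as a rectangle modulo a lattice. Separation becomes disjointness, and the periods of the lattice force a loss of area. A thickened run is a progression \eqref{eq:progression} with $a=1$, and we use the same picture. The rectangles in that proof are tall enough to be ordered cyclically. Ours may be much smaller than the period, so we replace the ordering by two counts. The first adapts the checkerboard weightings used for tilings of boxes \cite{deBruijn,Wagon}. The second has the form of the LYM inequality \cite{Lubell}. The extremal arrangements use the lattices of the notched and extended cube tilings of Stein \cite{Stein} and Kolountzakis \cite{Kolountzakis}.

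Section \ref{sec:bounds} passes to rectangles and bounds the uncovered volume. Section \ref{sec:packing} proves the packing formulas, and Section \ref{sec:covering} the covering formulas.

\section{Rectangles and hole bounds}\label{sec:bounds}
\subsection{Progressions as rectangles}

Let $S$ be as in \eqref{eq:progression}, and put $\ell=\max S$. Periodic sets suffice in the definitions of $\delta(S)$ and $\theta(S)$. Indeed, repeating $A\cap[-R,R]$ with period $2R+1+\ell$ gives an $S$-packing if $A$ is one. Repeating it with period $2R+1-\ell$ gives an $S$-covering if $A$ is one. As $R\to\infty$, the resulting densities approximate the upper and lower densities of $A$.

For periodic $A\subseteq\mathbb Z$, define
\begin{equation}\label{eq:lift}
\widehat A=\{(x/p,y/q):x,y\in\mathbb Z,\ ax-by\in A\},\qquad v=(b/p,a/q).
\end{equation}

\begin{lemma}\label{lem:lift}
The set $\widehat A$ has period $v$, and its density is $pq$ times that of $A$. It is a covering exactly when $A$ is an $S$-covering. If $(m,n)\ne(0,0)$, it is a packing exactly when $A$ is an $S$-packing. Consequently $pq\,\theta(S)\ge\Theta(v)$ and, if $(m,n)\ne(0,0)$, $pq\,\delta(S)\le\Delta(v)$.
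\end{lemma}
\begin{proof}
The map $(x,y)\mapsto ax-by$ sends $\mathbb Z^2$ onto $\mathbb Z$ with kernel $\mathbb Z(b,a)$. This gives the period and the density. The number of squares $t+C$, $t\in\widehat A$, containing a point is constant on each cell $(x/p,y/q)+[0,1/p)\times[0,1/q)$. On that cell it is the number of pairs $(i,j)$ with
$$0\le i<p,\qquad 0\le j<q,\qquad a(x-i)-b(y-j)\in A.$$
After replacing $j$ by $q-1-j$, this counts the representations of $ax-by+(q-1)b$ as $u+ia+jb$ with $u\in A$. The covering assertion follows. So does the packing assertion, since the sums $ia+jb$ are distinct when $(m,n)\ne(0,0)$.
\end{proof}

\subsection{The hole bound}\label{sec:hole}

In this subsection $v\in(0,\infty)^d$ has no integer coordinate. Put $\alpha_i=v_i-m_i$, so $0<\alpha_i<1$.

\begin{theorem}\label{thm:hole}
Suppose $\max_iv_i>1$, and let $T$ be any packing. Let $N$ count the points $t\in T\cap[-R,R]^d$, and let $N'$ count those among them with $t+v\in T$. With $c=1+\max_im_i$,
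\begin{equation}\label{eq:hole}
N+w(v)N'\le(2R+2c)^d.
\end{equation}
\end{theorem}

We show that every pair $t,t+v$ has uncovered volume between its cubes, and then limit the number of pairs that can share one uncovered point.

The interval $[\alpha_i,m_i+1)$ is the disjoint union of two interlacing families,
\begin{equation}\label{eq:intervals}
\begin{aligned}
I_i(m_i+1,j)&=[j-1+\alpha_i,j)&&(1\le j\le m_i+1),\\
I_i(m_i,j)&=[j,j+\alpha_i)&&(1\le j\le m_i).
\end{aligned}
\end{equation}
The family $I_i(M_i,\cdot)$ has $M_i$ members, each of length $|M_i-v_i|$. As $M$ runs over all roundings, the sets
$$U_M=\prod_{i=1}^d\ \bigcup_{j=1}^{M_i}I_i(M_i,j)\qquad\text{partition}\qquad B=\prod_{i=1}^d[\alpha_i,m_i+1).$$
Let $f_i$ equal $1/(M_i-v_i)$ on the intervals $I_i(M_i,j)$ and vanish outside $[\alpha_i,m_i+1)$. Put $f(y)=\prod_if_i(y_i)$. Then $f$ is supported on $B$, and it is negative on $U_M$ exactly when $M$ is odd; see Figure \ref{fig:checkerboard}.

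\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=1.5cm,y=1.5cm,font=\small]
\foreach \x in {1,2}{\foreach \y in {0.5,1.5}{\fill[black!15] (\x,\y) rectangle ++(0.5,0.5);}}
\foreach \x in {0.5,1.5,2.5}{\fill[black!40] (\x,1) rectangle ++(0.5,0.5);}
\foreach \x in {0.5,1,1.5,2,2.5,3}{\draw[black!55] (\x,0.5) -- (\x,2);}
\foreach \y in {0.5,1,1.5,2}{\draw[black!55] (0.5,\y) -- (3,\y);}
\draw[line width=1.2pt] (0,0) rectangle (1,1);
\draw[line width=1.2pt] (2.5,1.5) rectangle (3.5,2.5);
\node at (0.27,0.25) {$C$};
\node at (3.1,2.25) {$v+C$};
\node[anchor=north] at (2,0.47) {$B$};
\end{tikzpicture}
\caption{The box $B$ for $v=(5/2,3/2)$. The weight $f$ is negative on $U_{(2,2)}$ (light) and $U_{(3,1)}$ (dark). A packing that contains both outlined squares leaves part of the shaded region uncovered.}
\label{fig:checkerboard}
\end{figure}

\begin{lemma}\label{lem:checkerboard}
Let $T\subset\mathbb R^d$ be locally finite, and let $K(y)$ count the $t'\in T$ with $y\in t'+C$. If $t,t+v\in T$, then
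$$\int_{\mathbb R^d}f(y-t)\bigl(K(y)-1\bigr)\,dy\ge1.$$
\end{lemma}
\begin{proof}
Put $F_i(x)=\int_{-\infty}^xf_i$. The integral of $f_i$ is $1$ over each interval in the first family of \eqref{eq:intervals}, and $-1$ over each interval in the second. Hence $0\le F_i\le1$, with $F_i=0$ on $(-\infty,\alpha_i]$ and $F_i=1$ on $[m_i+1,\infty)$. On $[\alpha_i,m_i+1]$, the function $F_i$ agrees with a function of period $1$ that is zero at $\alpha_i$ and one at $1$.

It follows that $F_i(x+1)-F_i(x)\ge0$ for every real $x$. The first term is one if $x\ge m_i$, the second is zero if $x\le\alpha_i$, and the two are equal otherwise. The difference is $1$ at $x=0$ and at $x=v_i$.

Taking products, $f$ has nonnegative integral over every translate of $C$, and integral $1$ over each of $C$, $v+C$, and $\mathbb R^d$. Thus $\int f(y-t)K(y)\,dy\ge2$, while $\int f(y-t)\,dy=1$.
\end{proof}

\begin{lemma}\label{lem:lym}
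Let $T$ be a packing and $y\in\mathbb R^d$. If $n_M(y)$ counts the $t\in T$ with $y-t\in U_M$, then
$$\sum_M\frac{n_M(y)}{M_1\cdots M_d}\le1,$$
where the sum is over all roundings.
\end{lemma}
\begin{proof}
Give $I_i(M_i,j)$ the label $[(j-1)/M_i,j/M_i)\subseteq[0,1)$. We claim that if two intervals in \eqref{eq:intervals} have intersecting labels, then their points differ by less than $1$.

Within one family, intersecting labels belong to the same interval, and the claim is clear. For $1\le j\le m_i$, we have
$$\frac{j-1}{m_i+1}\le\frac{j-1}{m_i}<\frac j{m_i}\le\frac{j+1}{m_i+1}.$$
The label of $I_i(m_i,j)$ can therefore meet only those of $I_i(m_i+1,j)$ and $I_i(m_i+1,j+1)$ in the other family. The union of $I_i(m_i,j)$ with either of these intervals is a half-open interval of length $1$. This proves the claim.

To each $t\in T$ with $y-t\in U_M$, attach the product of the labels of the intervals containing $y_1-t_1,\ldots,y_d-t_d$. It is a box in $[0,1)^d$ of volume $1/(M_1\cdots M_d)$. Distinct $t,t'\in T$ satisfy $|t_i-t_i'|\ge1$ for some $i$, so their boxes are disjoint by the claim. Adding the volumes gives the inequality.
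\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hole}]
Let $H$ be the uncovered set, so that $K-1$ is minus its indicator function. If $t,t+v\in T$, Lemma \ref{lem:checkerboard} gives $\int_Hf(y-t)\,dy\le-1$. Discarding the part where $f$ is positive, we obtain
$$\sum_{M\text{ odd}}\frac{\vol\bigl(H\cap(t+U_M)\bigr)}{\prod_i|M_i-v_i|}\ge1.$$
By \eqref{eq:w}, every odd rounding satisfies $1/\prod_iM_i\ge w(v)/\prod_i|M_i-v_i|$. Hence
\begin{equation}\label{eq:one-pair}
\sum_{M\text{ odd}}\frac{\vol\bigl(H\cap(t+U_M)\bigr)}{M_1\cdots M_d}\ge w(v).
\end{equation}
Put $Q=[-R-c,R+c]^d$. For $t\in[-R,R]^d$, both $t+B$ and $t+C$ lie in $Q$. Summing \eqref{eq:one-pair} over the $N'$ points and applying Lemma \ref{lem:lym} gives
$$w(v)N'\le\int_{H\cap Q}\ \sum_{M\text{ odd}}\frac{n_M(y)}{M_1\cdots M_d}\,dy\le\vol(H\cap Q)\le\vol(Q)-N.\qedhere$$
\end{proof}

\section{Maximum packing density}\label{sec:packing}

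\subsection{Arrangements attaining the formulas}

One construction serves for both packing and covering. For a rounding $M$ of $v\in(0,\infty)^d$, put
$$\varepsilon(M)=\prod_{i=1}^d\left(1-\frac{v_i}{M_i}\right),\qquad g_i=M_ie_i+(v_{i+1}-M_{i+1})e_{i+1},$$
where $e_1,\ldots,e_d$ is the standard basis and indices are read modulo $d$. Each factor of $\varepsilon(M)$ has absolute value less than $1$. Define
$$T_M=\mathbb Zg_1+\cdots+\mathbb Zg_d+\prod_{i=1}^d\{0,1,\ldots,M_i-1\}.$$

\begin{lemma}\label{lem:construction}
The set $T_M$ has period $v$. If $\varepsilon(M)\le0$, it is a packing of density $1/(1-\varepsilon(M))$. If $\varepsilon(M)\ge0$, it is a covering of density at most $1/(1-\varepsilon(M))$.
\end{lemma}
\begin{proof}
We have $\sum_ig_i=v$ and
$$\det(g_1,\ldots,g_d)=\prod_iM_i-\prod_i(M_i-v_i)=\bigl(1-\varepsilon(M)\bigr)\prod_iM_i>0.$$
The cubes are grouped into translates of the block $\prod_i[0,M_i)$ by the lattice vectors $\sum_ik_ig_i$. Each block is a disjoint union of $\prod_iM_i$ cubes. It therefore suffices to prove that the blocks pack or cover.

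Put $k_0=k_d$. The $i$th coordinate of $\sum_jk_jg_j$ is $M_ik_i+(v_i-M_i)k_{i-1}$. The corresponding block contains $y$ exactly when
$$k_i=\psi_i(k_{i-1})\quad(1\le i\le d),\qquad\text{where }\psi_i(k)=\left\lfloor\frac{y_i+(M_i-v_i)k}{M_i}\right\rfloor.$$
Thus the blocks containing $y$ correspond to the fixed points of $\Psi=\psi_d\circ\cdots\circ\psi_1$ on $\mathbb Z$. Each $\psi_i$ is monotone in the direction given by the sign of $M_i-v_i$, and $\Psi(k)=\varepsilon(M)k+O(1)$.

If $\varepsilon(M)\le0$, then $\Psi$ is nonincreasing and has at most one fixed point. If $\varepsilon(M)\ge0$, then $\Psi$ is nondecreasing. Since $\varepsilon(M)<1$, there is a largest $k$ with $\Psi(k)\ge k$. It satisfies $k\le\Psi(k)\le\Psi(k+1)\le k$, so it is a fixed point.
\end{proof}

Now take $d=2$ and $v=(b/p,a/q)$. Then $T_M\subset\frac1p\mathbb Z\times\frac1q\mathbb Z$. The map $(x/p,y/q)\mapsto ax-by$ has kernel $\mathbb Zv$ and sends $g_1,g_2$ to $P,-P$, where
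\begin{equation}\label{eq:period}
P=apM_1+bqM_2-ab=pqM_1M_2\bigl(1-\varepsilon(M)\bigr).
\end{equation}
Consequently $T_M=\widehat{A_M}$ for the periodic set
\begin{equation}\label{eq:integer-set}
A_M=\{ipa-jqb:0\le i<M_1,\ 0\le j<M_2\}+P\mathbb Z.
\end{equation}

For example, let $S=\{0,3,5,8\}$, so $v=(5/2,3/2)$. The rounding $(2,2)$ gives the packing $\{0,6,7,13\}+17\mathbb Z$, which misses only the residue $2$. The rounding $(3,2)$ gives the covering $\{0,2,6,12,13,19\}+23\mathbb Z$, which repeats only the residue $5$. Their densities $4/17$ and $6/23$ are the values in \eqref{eq:four}.

\subsection{Proof of the packing formulas}

\begin{proof}[Proof of Theorem \ref{thm:cubes}]
An odd rounding has $\varepsilon(M)=-\prod_i|M_i-v_i|/M_i$. Applying Lemma \ref{lem:construction} to a minimizer in \eqref{eq:w} gives $\Delta(v)\ge1/(1+w(v))$.

If some $v_i$ is an integer, take $M_i=m_i$ and $M_j=m_j+1$ for $j\ne i$. This shows that $w(v)=0$, and the upper bound is the volume bound $\Delta(v)\le1$. Otherwise Theorem \ref{thm:hole} applies. A packing with period $v$ has $N'=N$, so dividing \eqref{eq:hole} by $(2R)^d$ and letting $R\to\infty$ gives the upper bound.
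\end{proof}

\begin{proof}[Proof of the packing assertions in Theorems \ref{thm:four} and \ref{thm:progression}]
Suppose first that $m=n=0$. The rounding $M=(1,1)$ has $\varepsilon(M)>0$, so $P\mathbb Z$ is an $S$-covering for $P=ap+bq-ab$, by Lemmas \ref{lem:lift} and \ref{lem:construction}. The pairs $(i,j)$ in \eqref{eq:progression} with a given sum $ia+jb$ form a string with step $(b,-a)$. Exactly $(p-b)(q-a)$ pairs have a successor in their string. Hence $|S|=pq-(p-b)(q-a)=P$, and the covering is a tiling.

Otherwise the odd roundings of $v=(b/p,a/q)$ are $(m,n+1)$, if $m\ge1$, and $(m+1,n)$, if $n\ge1$. By \eqref{eq:period}, their respective periods are
$$m(n+1)pq+r(q-s)\qquad\text{and}\qquad(m+1)npq+(p-r)s.$$
By Lemmas \ref{lem:lift} and \ref{lem:construction}, the sets \eqref{eq:integer-set} are $S$-packings of density $M_1M_2/P$. The larger density is $1/(pq(1+w(v)))$, which is also an upper bound for $\delta(S)$ by Lemma \ref{lem:lift} and Theorem \ref{thm:cubes}. A missing rounding contributes a zero fraction to \eqref{eq:main-packing}, so that formula holds in all cases.

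For Theorem \ref{thm:four}, take $p=q=2$ and $r=s=1$. Since $m>n$, we have $m(n+1)>(m+1)n$, and the first fraction is the larger. Substituting $4m(n+1)=(a+1)(b-1)$ gives the first formula in \eqref{eq:four}.
\end{proof}

This supplies the remaining case in the determination of fractional chromatic numbers in \cite{LZ}.

\begin{corollary}\label{cor:fractional}
For coprime odd positive integers $a<b$, the distance graph $G(\{a,b,b-a,a+b\})$ has fractional chromatic number
$$4+\frac4{(a+1)(b-1)}.$$
\end{corollary}
\begin{proof}
By \cite{CLZ}, this number is the reciprocal of $\mu(\{a,b,b-a,a+b\})=\delta(\{0,a,b,a+b\})$. Now use \eqref{eq:four} and $ab+b-a=(a+1)(b-1)+1$.
\end{proof}

\section{Minimum covering density}\label{sec:covering}

Lemma \ref{lem:checkerboard} also applies to coverings, where it finds a multiply covered point between $t$ and $t+v$. Lemma \ref{lem:lym} needs disjoint cubes, so we replace it by a rule that gives each point to one cube.

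\begin{proof}[Proof of Theorem \ref{thm:cube-cover}]
The given vector $M$ is a rounding of $v$ with $\varepsilon(M)=\prod_i1/(p_iM_i)$. Lemma \ref{lem:construction} gives the upper bound. For the lower bound, let $T$ be a covering with period $v$.

Call the points of $\Gamma=\prod_i\frac1{p_i}\mathbb Z$ \emph{sites}. The \emph{cell} of a site $y$ is $y+\prod_i[0,1/p_i)$. Replace every $t\in T$ by the site with coordinates $\lceil p_it_i\rceil/p_i$. The new cube contains each site of the old cube, together with its cell. Since $v\in\Gamma$, the result is a covering with period $v$, and its lower density has not increased. We may therefore assume $T\subseteq\Gamma$. The multiplicity $K$ is then constant on cells, and
$$B=\prod_i[1-1/p_i,M_i)$$
is a union of cells.

The \emph{owner} of a site $y$ is the lexicographically greatest $t\in T$ with $y\in t+C$. A \emph{surplus pair} is a pair $(y,t')$ with $t'\in T$ and $y$ a site in $t'+C$ that is not owned by $t'$. There are $K(y)-1$ surplus pairs at $y$. Call $t\in T$ \emph{intact} if it owns every site of $t+C$.

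We assign each $t\in T$ to a surplus pair. If $t$ is not intact, choose a surplus pair $(y,t)$. If $t$ is intact, Lemma \ref{lem:checkerboard} gives a site $y\in t+B$ with $K(y)\ge2$, and we choose any surplus pair at $y$.

We claim that a surplus pair $(y,t')$ receives at most $\prod_iM_i$ points. The only point assigned to it that can fail to be intact is $t'$. For an intact point $t$ assigned to it, put
$$z=\bigl(\lfloor y_1-t_1\rfloor,\ldots,\lfloor y_d-t_d\rfloor\bigr)\in\prod_i\{0,\ldots,M_i-1\}.$$
The site $y-z$ lies in $t+C$, so $t$ is its owner. Thus $z$ determines $t$.

Moreover, $z\ne0$. Otherwise $y-t\in B\cap C\cap\Gamma$, which forces $y_i-t_i=1-1/p_i$ for every $i$. Every other point of $T$ whose cube contains $y$ is then at least $t$ in each coordinate. Such a point exists because $K(y)\ge2$, so $t$ does not own $y$, although it is intact. This contradiction leaves at most $\prod_iM_i-1$ intact points and proves the claim.

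Put $N_R=|T\cap[-R,R]^d|$ and $R'=R+\max_iM_i$. The points counted by $N_R$ are assigned to pairs whose sites lie in $[-R',R']^d$. Each cube contains $\prod_ip_i$ sites, and $T\subseteq\Gamma$ gives $N_{R'+1}=N_R+O(R^{d-1})$. Hence
$$N_R\le\Bigl(\prod_iM_i\Bigr)\sum_{y\in\Gamma\cap[-R',R']^d}\bigl(K(y)-1\bigr)
\le\Bigl(\prod_ip_iM_i\Bigr)\bigl(N_R-(2R)^d\bigr)+O(R^{d-1}).$$
Therefore $(1-\varepsilon(M))N_R\ge(2R)^d-O(R^{d-1})$, which is the required lower bound.
\end{proof}

\begin{proof}[Proof of the covering assertions in Theorems \ref{thm:four} and \ref{thm:progression}]
Put $M_1=(b+1)/p$ and $M_2=(a+1)/q$. Then $v=(M_1-1/p,M_2-1/q)$, and \eqref{eq:period} gives $P=pqM_1M_2-1=ab+a+b$. Lemma \ref{lem:lift} and Theorem \ref{thm:cube-cover} give $\theta(S)\ge M_1M_2/P$. By Lemmas \ref{lem:lift} and \ref{lem:construction}, the set \eqref{eq:integer-set} is an $S$-covering of density at most this value. This proves \eqref{eq:main-covering}, and $p=q=2$ gives the second formula in \eqref{eq:four}.
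\end{proof}

For arbitrary $v$, Lemma \ref{lem:construction} gives $\Theta(v)\le1/(1-\varepsilon(M))$ for every rounding that is not odd. We expect the best of these bounds to be exact, which would extend \eqref{eq:main-covering} to every two-dimensional progression. We have not proved this.

\end{document}
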